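\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\DeclareMathOperator{\PSH}{PSH}

\begin{document}

\title[A short proof of integration by parts]{A short proof of integration by parts for non-pluripolar products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xia's integration by parts formula for non-pluripolar products on a compact K\"ahler manifold. It uses only the classical formula for bounded potentials, the basic properties of the product (finiteness, multilinearity, plurifine locality) and dominated convergence.
\end{abstract}

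\maketitle

\tableofcontents

\section{Introduction}
Throughout, $X$ denotes a compact K\"ahler manifold and $n\geq 1$ its dimension. Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ10}, building on \cite{BT82,BT87}, attached a \emph{non-pluripolar product} to any collection of closed positive $(1,1)$-currents on $X$. They justified integration by parts for potentials that are locally bounded outside a closed complete pluripolar set. Xia \cite{Xia19} removed this restriction.

\begin{theorem}[\cite{Xia19}]\label{thm:main}
Suppose that the smooth closed real $(1,1)$-form $\theta$ represents a big class, and that $\varphi_1,\varphi_2,\psi_1,\psi_2,\gamma_1,\ldots,\gamma_{n-1}$ are $\theta$-psh. If $u=\varphi_1-\varphi_2$ and $v=\psi_1-\psi_2$ are bounded, then
\[
\int_X u\,\ddc v\wedge\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{n-1}}
=\int_X v\,\ddc u\wedge\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{n-1}}.
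\]
\end{theorem}

We prove this as Theorem~\ref{thm:ibp}, where the classes may differ from one factor to another and need not be big.

We know of three earlier proofs. Xia transfers the problem to $X\times\mathbb{P}^N$ by a construction of Witt Nystr\"om \cite{WN19} and lets $N\to\infty$. Lu \cite{Lu21} (see also \cite[Section~4.2]{DDNL23}) perturbs the potentials so that $u$ and $v$ vanish near the poles. He passes to the limit using the invariance of non-pluripolar masses and a comparison theorem for capacities. The shortest of the three is due to Vu \cite[Theorem~2.6]{Vu20}, who inserts a cut-off function and controls the resulting gradient terms by energy estimates and the Cauchy--Schwarz inequality. This rests on the closedness of non-pluripolar products and on the locality and convergence theorems relative to a closed positive current from \cite{Vu21}. Vu's theorem is more general than ours: it allows any closed positive $(n-1,n-1)$-current, and it also expresses both sides through $\mathrm{d}u\wedge\mathrm{d}^{\mathrm{c}}v$.

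In the proof below, the error term has a sign, so it need not be estimated. By bilinearity we may take $u,v\geq 1$. We replace $u$ by $\max\{u+\epsilon\rho,0\}$, where $\rho\leq 0$ is the sum of all the potentials. This function vanishes near all the poles, so the formula holds for it by the bounded case. The measure that the replacement creates near the poles is positive, and it is integrated against $v\geq 0$. Discarding it gives one inequality, and exchanging $u$ and $v$ gives the other. Thus we need no capacities, weak limits of measures or gradient terms, and we do not use the closedness of the product. Nor do we use the monotonicity of masses, which comes out as Corollary~\ref{cor:mono}.

Several ingredients have precedents. Lemma~\ref{lma:trunc} and the perturbation by a maximum are adapted from Steps~1.1 and~1.2 of the proof of \cite[Lemma~4.1]{Lu21}; see \cite[Lemma~3.7]{BLSZ26} for a local counterpart of the lemma. The sum $\rho$ also serves to locate the poles in \cite[Theorem~1.8]{BEGZ10} and in \cite{Vu20}. On hyperconvex domains, obtaining integration by parts from an inequality and symmetry goes back to Cegrell \cite[Theorem~3.2]{Ceg04}; see also \cite{DL26}. Our contribution is to combine these so that the limit $\epsilon\to0$ is taken against fixed measures.

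\section{Integration by parts}
\subsection{Notations}
Quasi-psh functions are always assumed to be integrable. For a smooth closed real $(1,1)$-form $\theta$ and $\varphi\in\PSH(X,\theta)$, we write $\theta_\varphi=\theta+\ddc\varphi$. All products of currents are non-pluripolar products.

Let $\mathcal{D}$ be the set of functions $u=\varphi_1-\varphi_2$, where $\varphi_1,\varphi_2$ are quasi-psh and $\varphi_2-C\leq\varphi_1\leq\varphi_2+C$ for some constant $C$. Such a function is defined and bounded outside a pluripolar set, and we identify functions that agree outside a pluripolar set. Then $\mathcal{D}$ is a real vector space containing the constants.

Given closed positive $(1,1)$-currents $S,T_1,\ldots,T_{n-1}$, we abbreviate the measure $S\wedge T_1\wedge\cdots\wedge T_{n-1}$ to $S\wedge T$.

\subsection{Non-pluripolar products}
The next two propositions are the only results on these products that we quote.

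\begin{proposition}[{\cite[Section~1.2, Propositions~1.4 and~1.6]{BEGZ10}}]\label{prop:basic}
The non-pluripolar product of $n$ closed positive $(1,1)$-currents on $X$ has the following properties.
\begin{enumerate}
\item It is a finite positive measure that vanishes on pluripolar sets. For bounded potentials it is the Bedford--Taylor product.
\item \emph{(Multilinearity)} It is symmetric, and it is additive and positively homogeneous in each factor.
\item \emph{(Locality)} If $f_j,g_j\in\PSH(X,\theta_j)$ agree on a plurifine open set $O$ for $j=1,\ldots,n$, then $\bigwedge_j(\theta_j+\ddc f_j)$ and $\bigwedge_j(\theta_j+\ddc g_j)$ agree on $O$.
\end{enumerate}
\end{proposition}

We use (3) only for sets $O=\{f>g\}$ with $f,g$ quasi-psh, possibly constant. These are plurifine open Borel sets.

For $u=\varphi_1-\varphi_2\in\mathcal{D}$, choose $\theta$ such that $\varphi_1,\varphi_2\in\PSH(X,\theta)$. As in \cite{Xia19}, put
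\[
\ddc u\wedge T:=\theta_{\varphi_1}\wedge T-\theta_{\varphi_2}\wedge T.
\]
If also $u=f_1-f_2$ with $f_1,f_2\in\PSH(X,\eta)$, then $\theta_{\varphi_1}+\eta_{f_2}=\theta_{\varphi_2}+\eta_{f_1}$. By multilinearity, this finite signed measure is therefore independent of the choices, linear in $u$ and additive in each $T_j$. Hence
\[
B_T(u,v):=\int_X u\,\ddc v\wedge T-\int_X v\,\ddc u\wedge T
\]
is an antisymmetric bilinear form on $\mathcal{D}$, additive in each $T_j$.

\begin{proposition}[Bedford--Taylor]\label{prop:bounded}
If $T_1,\ldots,T_{n-1}$ have bounded potentials and $u,v$ are differences of bounded quasi-psh functions, then $B_T(u,v)=0$.
\end{proposition}

This is the classical formula of \cite{BT82}; it is also the case $A=\varnothing$ of \cite[Theorem~1.14]{BEGZ10}.

\subsection{Functions vanishing near the poles}

\begin{lemma}\label{lma:trunc}
Let $\omega,\omega_1,\ldots,\omega_{n-1}$ be K\"ahler forms and let $T_j=\omega_j+\ddc\gamma_j$ with $\gamma_j\in\PSH(X,\omega_j)$. Let $u=\varphi_1-\varphi_2$ and $v=\psi_1-\psi_2$ belong to $\mathcal{D}$, with $\varphi_i,\psi_i\in\PSH(X,\omega)$. Let $\rho$ be a quasi-psh function lying below all the $\varphi_i,\psi_i,\gamma_j$. If $\varphi_1=\varphi_2$ on $\{\rho<-c\}$ for some constant $c$, then $B_T(u,v)=0$.
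\end{lemma}

\begin{proof}
Replace each potential $f\in\{\varphi_i,\psi_i,\gamma_j\}$ by $f'=\max\{f,-c-1\}$, which is bounded and psh with respect to the same K\"ahler form. Define $u',v',T'$ accordingly. We claim that, as measures on $X$,
\[
u\,\ddc v\wedge T=u'\,\ddc v'\wedge T',\qquad
v\,\ddc u\wedge T=v'\,\ddc u'\wedge T'.
\]
On $\{\rho>-c-1\}$ we have $f'=f$ for every $f$, so both identities hold there by locality. On $\{\rho<-c\}$ we have $\varphi_1=\varphi_2$ and $\varphi_1'=\varphi_2'$. So $u$ and $u'$ vanish there, and by locality so do $\ddc u\wedge T$ and $\ddc u'\wedge T'$. The two sets cover $X$, which proves the claim. Hence $B_T(u,v)=B_{T'}(u',v')=0$ by Proposition~\ref{prop:bounded}.
\end{proof}

\subsection{Integration by parts}

\begin{theorem}\label{thm:ibp}
For all closed positive $(1,1)$-currents $T_1,\ldots,T_{n-1}$ on $X$ and all $u,v\in\mathcal{D}$,
\[
\int_X u\,\ddc v\wedge T=\int_X v\,\ddc u\wedge T.
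\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is the case $T_j=\theta_{\gamma_j}$. The version with several big classes, given at the end of \cite{Xia19}, is also a special case.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ibp}]
\textbf{Step 1}. We normalize the data.

Adding a large K\"ahler form to $T_j$ puts it in a K\"ahler class. Since $B_T$ is additive in each $T_j$, we may thus assume that $T_j=\omega_j+\ddc\gamma_j$ with $\omega_j$ K\"ahler. Every element of $\mathcal{D}$ is a difference of two elements that are $\geq1$, so by bilinearity it is enough to treat $u,v\geq1$. This condition is symmetric in $u$ and $v$, so by antisymmetry it is enough to prove $B_T(u,v)\geq0$.

Write $u=\varphi_1-\varphi_2$ and $v=\psi_1-\psi_2$. For some constant $C$,
\begin{equation}\label{eq:bounds}
\varphi_2+1\leq\varphi_1\leq\varphi_2+C.
\end{equation}
After subtracting one constant from all the potentials, we may assume that they are negative. Their sum
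\[
\rho:=\varphi_1+\varphi_2+\psi_1+\psi_2+\gamma_1+\cdots+\gamma_{n-1}
\]
then lies below each of them. Fix a K\"ahler form $\omega$ for which $\varphi_1,\varphi_2,\psi_1,\psi_2$ and $\varphi_1+\rho$ are $\omega$-psh.

\textbf{Step 2}. We prove that $B_T(u,v)\geq0$.

For $0<\epsilon<1$, the function $\varphi_1+\epsilon\rho=(1-\epsilon)\varphi_1+\epsilon(\varphi_1+\rho)$ is $\omega$-psh. Set
\[
\varphi^\epsilon:=\max\{\varphi_1+\epsilon\rho,\varphi_2\},\qquad
u_\epsilon:=\varphi^\epsilon-\varphi_2=\max\{u+\epsilon\rho,0\}.
\]
Then $\varphi^\epsilon$ is $\omega$-psh and $\rho\leq\varphi_2\leq\varphi^\epsilon\leq\varphi_1$. By \eqref{eq:bounds}, $\varphi^\epsilon=\varphi_2$ on $\{\rho<-C/\epsilon\}$. So Lemma~\ref{lma:trunc} applies to $u_\epsilon$ and $v$, and gives
\begin{equation}\label{eq:exact}
\int_X u_\epsilon\,\ddc v\wedge T
=\int_X v\,\omega_{\varphi^\epsilon}\wedge T-\int_X v\,\omega_{\varphi_2}\wedge T.
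\end{equation}
Again by \eqref{eq:bounds}, $\varphi^\epsilon=\varphi_1+\epsilon\rho$ on $O_\epsilon:=\{\rho>-1/\epsilon\}$. Positivity, locality and multilinearity give
\[
\omega_{\varphi^\epsilon}\wedge T
\geq\mathbf{1}_{O_\epsilon}\bigl((1-\epsilon)\,\omega_{\varphi_1}+\epsilon\,\omega_{\varphi_1+\rho}\bigr)\wedge T
\geq(1-\epsilon)\,\mathbf{1}_{O_\epsilon}\,\omega_{\varphi_1}\wedge T.
\]
Since $v\geq0$, it follows from \eqref{eq:exact} that
\[
\int_X u_\epsilon\,\ddc v\wedge T
\geq(1-\epsilon)\int_{O_\epsilon}v\,\omega_{\varphi_1}\wedge T-\int_X v\,\omega_{\varphi_2}\wedge T.
\]
The three measures in this inequality are finite, do not depend on $\epsilon$, and vanish on the pluripolar set $\{\rho=-\infty\}$. Outside that set, $0\leq u_\epsilon\leq C$, and $u_\epsilon\to u$ and $\mathbf{1}_{O_\epsilon}\to1$ pointwise as $\epsilon\to0$. By dominated convergence,
\[
\int_X u\,\ddc v\wedge T
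\geq\int_X v\,\omega_{\varphi_1}\wedge T-\int_X v\,\omega_{\varphi_2}\wedge T
=\int_X v\,\ddc u\wedge T.\qedhere
\]
\end{proof}

The monotonicity theorem of Witt Nystr\"om \cite{WN19} and Darvas--Di Nezza--Lu \cite{DDNL18}, which is an input to the proofs in \cite{Xia19} and \cite{Lu21}, now follows by a standard argument. We state it for one factor; the general case is obtained by changing one factor at a time.

\begin{corollary}\label{cor:mono}
Let $T_1,\ldots,T_{n-1}$ be closed positive $(1,1)$-currents on $X$. If $\varphi,\psi\in\PSH(X,\theta)$ and $\varphi\leq\psi+C$ for some constant $C$, then
\[
\int_X\theta_\varphi\wedge T\leq\int_X\theta_\psi\wedge T.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ibp} to $u=\max\{\varphi,\psi-k\}-\psi\in\mathcal{D}$ and $v=1$. Together with locality, this gives
\[
\int_X\theta_\psi\wedge T=\int_X\theta_{\max\{\varphi,\psi-k\}}\wedge T
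\geq\int_{\{\varphi>\psi-k\}}\theta_\varphi\wedge T.
\]
As $k\to\infty$, the sets $\{\varphi>\psi-k\}$ increase to $\{\varphi>-\infty\}$, whose complement is pluripolar.
\end{proof}

\end{document}
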